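\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\lmk}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
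\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\title[The questions of Vasconcelos and Melkersson--Schenzel]{Associated primes in all homological degrees: the questions of Vasconcelos and Melkersson--Schenzel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D07, 13A15; Secondary 13D02, 13H10, 03D35}
\keywords{Associated primes; Ext and Tor; Powers of ideals; Complete intersections; Recursively enumerable sets; Betti numbers}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian ring, $I$ an ideal, and $M$ a finitely generated $R$-module. Vasconcelos asked whether $\bigcup_i\Ass_R\Ext^i_R(M,R)$ is finite, and Melkersson and Schenzel asked the same of $\bigcup_{i,n}\Ass_R\Tor_i^R(M,R/I^n)$. We answer both questions in the negative, and show that these sets obey essentially no restriction other than computability. If $A$ is a finitely generated algebra over $\bz$ or $\bq$, then over one fixed nilpotent extension $R$ of $A$, free of rank nine, the sets of either kind are exactly the recursively enumerable sets of primes that contain $\Ass A$. We also classify the local complete intersections over which the question of Melkersson and Schenzel has a positive answer. They are those for which $R_\fp$ is a hypersurface whenever $2\le\height\fp\le\dim R-2$. As applications, we obtain counterexamples over normal local domains, show that finiteness is undecidable, and determine the complete intersections over which the Betti numbers $\beta_i^R(R/I^n)$ become polynomial in $n$ from a point independent of $i$.
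\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring, $I$ an ideal of $R$, and $M$, $N$ finitely generated $R$-modules. Brodmann \cite{B79} proved that $\Ass_R(N/I^nN)$ is independent of $n$ for $n\gg0$. Melkersson--Schenzel \cite[Thm.~1]{MS93} obtained the same conclusion for $\Tor_i^R(M,R/I^n)$ with $i$ fixed, and Katz--West \cite[Cor.~3.5]{KW04} treated both Ext and Tor with several ideals. Se \cite{Se17} and Banda--Melkersson \cite{BM19} replaced Ext and Tor by an arbitrary coherent functor. All these results are contained in a theorem of Dey--Ghosh--Pramanik--Puthenpurakal--Sahoo \cite[Thm.~2.12]{DGPPS}.

These theorems concern one functor, and hence one homological degree, at a time. Two old questions ask whether finiteness survives when the degree varies. Put
\[
\EE_R(M):=\bigcup_{i\ge0}\Ass_R\Ext_R^i(M,R),\qquad
\TT_R(M,I):=\bigcup_{i\ge0}\,\bigcup_{n\ge1}\Ass_R\Tor^R_i(M,R/I^n).
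\]

\begin{question}\label{ques}\leavevmode
\begin{enumerate}[\rm (1)]
\item (Vasconcelos \cite[3.5]{V98}) Is the set $\EE_R(M)$ finite?
\item (Melkersson--Schenzel \cite[p.~936]{MS93}) Is the set $\TT_R(M,I)$ finite?
\end{enumerate}
\end{question}

Motivated by these questions, Ghosh--Puthenpurakal \cite{GP16} proved that the set $\bigcup_{i,n}\Ass_R\Ext^i_R(M,N/I^nN)$ is finite over a local complete intersection. For Tor over such rings there are partial results in \cite{GMP19}. The examples of Singh \cite{Si00} and Katzman \cite{K02} show that $\bigcup_n\Ass_R\Ext^i_R(R/I^n,R)$ can be infinite, but there the powers occupy the contravariant argument. As far as we know, both parts of Question~\ref{ques} have remained open.

We show that both answers are negative, and we describe all the sets that occur over a suitable ring. A set of primes in a finitely generated algebra over $\bz$ or $\bq$ is \emph{recursively enumerable} if some algorithm lists finite generating sets of exactly its members.

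\begin{theorem}[See Theorem~\ref{th:main1}]\label{intro1}
Let $A$ be a non-zero finitely generated algebra over $\bz$ or $\bq$. Set
\[
R=\frac{A[x_0,x_1,y_0,y_1]}{(x_0,x_1)^2+(y_0,y_1)^2},\qquad I=(x_0,x_1)(y_0,y_1),
\]
and identify $\Spec R$ with $\Spec A$. For $\Sigma\subseteq\Spec A$, the following are equivalent.
\begin{enumerate}[\rm (1)]
\item $\Sigma=\EE_R(M)$ for some finitely generated $R$-module $M$ with $\Ass_R M=\Ass A$.
\item $\Sigma=\TT_R(M,I)$ for some finitely generated $R$-module $M$ with $\Ass_R M=\Ass A$.
\item $\Sigma$ is recursively enumerable and contains $\Ass A$.
\end{enumerate}
\end{theorem}

The construction behind this theorem works over every Noetherian ring $A$. Taking $A=k[[s,t]]$, with $k$ any field, gives counterexamples to both questions over a complete Cohen--Macaulay local ring of dimension two. This is the least possible dimension, because a local ring of smaller dimension has finite spectrum.

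Over a local complete intersection, $\EE_R(M)$ is finite because $R$ has finite injective dimension. The theorem of Ghosh--Puthenpurakal suggests that $\TT_R(M,I)$ should be finite as well. Our second theorem says exactly when this is so.

\begin{theorem}[See Theorem~\ref{th:main2}]\label{intro2}
Let $R$ be the quotient of a regular local ring by a regular sequence. Then $\TT_R(M,I)$ is finite for all $M$ and $I$ if and only if $R_\fp$ is a hypersurface for every prime $\fp$ with $2\le\height\fp\le\dim R-2$.
\end{theorem}

Thus Question~\ref{ques}(2) has a positive answer for complete intersections of dimension at most three. In every higher dimension it fails for a normal complete intersection.

As applications, we show that Question~\ref{ques}(1) fails for a normal toric singularity, that the theorem of Ghosh--Puthenpurakal does not extend to Gorenstein rings, and that no algorithm decides whether $\EE_R(M)$ is finite. We also consider Betti numbers. For fixed $i$, the function $\beta_i^R(R/I^n)$ is eventually polynomial in $n$, by Kodiyalam \cite[Cor.~7]{Ko93}; see \cite[Thm.~3.1]{DGPPS} for a generalization. Over a complete intersection, the threshold can be taken independent of $i$ for every $I$ precisely when $R$ is a hypersurface or $\dim R\le1$ (Theorem~\ref{th:betti}).

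Several earlier works are close to ours. Anick \cite{A86} and Avramov \cite{Av86} found torsion of all orders in loop space homology, which is the topological analogue of an infinite set of associated primes, and Anick \cite{A85} encoded undecidable problems in Hilbert series. Resolutions that depend on the powers of a parameter occur in Gasharov--Peeva \cite{GaP90} and Jorgensen--\c{S}ega \cite{JS04,JS06}. Over a field, the ring in Theorem~\ref{intro1} is Roos's example \cite{R05} of a Koszul algebra with badly behaved Poincar\'e series. Chardin--Ghosh--Nemati \cite{CGN22} showed, in terms of regularity, that Tor behaves worse than Ext over complete intersections. We use three known devices: modules attached to cohomology classes (cf.~\cite{C84,AI07}), Post's encoding of a Turing machine by relations \cite{P47}, and Katzman's tridiagonal determinant \cite{K96,K02}. The main new steps are Lemma~\ref{lem:machine}, which produces prescribed modules without creating any further associated primes, and Proposition~\ref{prop:realize}, which replaces an arbitrary graded module over $R[U,V]$ by the powers of an ideal.

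Section~\ref{sec2} contains the proofs of Theorems~\ref{intro1} and \ref{intro2}, in that order. The applications are given in Section~\ref{sec3}.

\section{Main results}\label{sec2}

We begin with conventions and with a lemma that is used for both main theorems.

\begin{notations}
Apart from free associative algebras and Ext algebras, rings are commutative, Noetherian and non-zero. A \emph{local complete intersection} is a quotient of a regular local ring by a regular sequence. It is a \emph{hypersurface} if its embedding dimension exceeds its dimension by at most one, so regular local rings are included. A \emph{chain map of degree $-\ell$} lowers homological degree by $\ell$ and commutes with the differentials.
\end{notations}

\begin{lemma}\label{lem:cone}
Let $F$ be a resolution of an $R$-module $K$ by finitely generated free modules, and let $\Theta\colon F^a\to F^b$ be a chain map of degree $-\ell<0$. Set $\Omega:=\coker(F_{\ell+1}\to F_\ell)$ and
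\[
M(\Theta):=\ker\big(\Omega^a\oplus F_0^b\longrightarrow K^b\big),
\]
where the map is induced by $\Theta$ and the augmentation. For every $R$-module $N$ and every $i\ge1$, there are exact sequences
\begin{gather*}
\Ext^i_R(K,N)^b\xrightarrow{\Theta^*}\Ext_R^{i+\ell}(K,N)^a\to\Ext^i_R(M(\Theta),N)\to\Ext_R^{i+1}(K,N)^b,\\
\begin{aligned}
\Tor^R_{i+1+\ell}(K,N)^a\xrightarrow{\Theta_*}\Tor^R_{i+1}(K,N)^b&\to\Tor^R_i(M(\Theta),N)\\
&\to\Tor^R_{i+\ell}(K,N)^a\xrightarrow{\Theta_*}\Tor^R_i(K,N)^b.
\end{aligned}
\end{gather*}
\end{lemma}

\begin{proof}
The complex $F_{\ge\ell}$ resolves $\Omega$, and $\Theta$ lifts the map $\Omega^a\to K^b$. Take the long exact sequences of $0\to M(\Theta)\to\Omega^a\oplus F_0^b\to K^b\to0$.
\end{proof}

\begin{definition}\label{def:comp}
A sequence $(E_j)_{j\ge0}$ of modules over a ring $A$ is \emph{computable} if there are elements $\xi_1,\dots,\xi_r\in A$ and an algorithm which, given $j$, outputs a matrix $P_j$ over $\bz[X_1,\dots,X_r]$ such that $E_j\cong\coker P_j(\xi_1,\dots,\xi_r)$.
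\end{definition}

For a finite set $\Gamma$, let $A\langle\Gamma\rangle$ be the free associative algebra, graded by length of words. Bimodules over it are assumed to be central over $A$. The free bimodule on a set $Z$ has as an $A$-basis the words $uzv$, where $z\in Z$ and $u,v$ are words in $\Gamma$. We read such a word as a configuration of a Turing machine.

\begin{lemma}\label{lem:machine}
Let $(E_j)$ be a computable sequence of $A$-modules. There are a finite set $\Gamma$ and a graded $A\langle\Gamma\rangle$-bimodule $\sE$, with finitely many generators of degree $0$ and finitely many relations of degree $1$, such that:
\begin{enumerate}[\rm (1)]
\item each $A$-module $\sE_d$ is a finite direct sum of copies of $A$ and of modules $E_j$;
\item each $E_j$ occurs in this decomposition of $\sE_d$ for infinitely many $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: encoding the matrices.} Give the symbols of $\Delta:=\{0,1,\dots,r+1\}$ the weights $\omega(0)=1$, $\omega(i)=X_i$ for $1\le i\le r$, and $\omega(r+1)=-1$. The weight of a word is the product of the weights of its letters. To a function
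\[
\phi\colon\{0,1\}^L\times\Delta^L\longrightarrow\{0,1\}^L\cup\{*\}
\]
attach the square matrix $P(\phi)$, with rows and columns indexed by $\{0,1\}^L$, given by
\[
P(\phi)_{c,b}:=\sum_{w\,:\,\phi(b,w)=c}\omega(w).
\]
Every entry of $P_j$ is a sum of signed monomials. The number of words of length $L$ whose weight is a given signed monomial tends to infinity with $L$. For large $L$ we can therefore assign distinct words to all the terms in a column of $P_j$. Hence there is an algorithm which, given $j$, outputs a length $L_j$ and the table of a function $\phi_j$ on words of that length, such that $P(\phi_j)$ is $P_j$ with zero rows and columns added.

For $L\ge L_j$, extend $\phi_j$ to length $L$ by padding its arguments and its values other than $*$ with zeros, and sending all remaining arguments to $*$. This again only adds zero rows and columns. Now define a function $\Phi_L$ for each $L\ge0$. Suppose that $L$ is $2^j$ times an odd number, that the algorithm just described stops on input $j$ within $L$ steps, and that $L_j\le L$. Then $\Phi_L$ is the extension of $\phi_j$. In all other cases, $\Phi_L$ is constantly $*$.

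From now on, evaluate weights and matrices at $\xi_1,\dots,\xi_r$. The module $C_L:=\coker P(\Phi_L)$ is either free or the direct sum of some $E_j$ and a free module. Each $j$ occurs for infinitely many $L$.

\emph{Step 2: the machine.} Regard a pair $(b,w)$ as a word of length $L$ in the alphabet $\{0,1\}\times\Delta$. The function $(b,w)\mapsto\Phi_L(b,w)$ is computable in space linear in $L$. By tape compression (cf.~\cite[Chap.~12]{HU79}), it is computed by a deterministic one-tape Turing machine of the following form. The finite tape alphabet $\Gamma$ contains the disjoint sets $\{0,1\}$, $\{0,1\}\times\Delta$ and $\{\lmk,\rmk\}$. There are a starting state $z_0$ and two halting states $z_+$, $z_-$. We write $uzv$ for the configuration with state $z$, tape $uv$, and head on the first letter of $v$. Started at $\lmk\,(b,w)\,z_0\,\rmk$, the head never passes beyond the two end markers. The machine stops at $\lmk\,c\,z_+\,\rmk$ if $\Phi_L(b,w)=c\ne*$, and it stops in state $z_-$ with the head on $\rmk$ otherwise.

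A right move is a replacement rule $z\gamma\to\gamma'z'$. Using an auxiliary state $\bar z'$, we split a left move into the rules $z\gamma\to\bar z'\gamma'$ and $\gamma''\bar z'\to z'\gamma''$ for $\gamma''\in\Gamma$. Let $Z$ be the resulting set of states. Each side of each rule contains exactly one letter of $\Gamma$. Every word $uzv$ with $z\in Z$ has at most one successor under the rules, and it has none if $z=z_\pm$.

\emph{Step 3: the bimodule.} Take a new symbol $\sigma$. Let $\sE$ be the quotient of the free bimodule on $Z\cup\{\sigma\}$ by the following relations of degree one:
\begin{enumerate}[\rm (a)]
\item $\pi=\pi'$ for each rule $\pi\to\pi'$, and $z_-\rmk=0$;
\item $\sigma\,\varepsilon=\sum_{\delta\in\Delta}\omega(\delta)\,(\varepsilon,\delta)\,\sigma$ for $\varepsilon\in\{0,1\}$, and $\sigma\,\rmk=z_0\,\rmk$;
\item $\lmk\,\sigma=0$.
\end{enumerate}
We impose these in turn, together with their multiples by words on both sides.

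The rules generate an equivalence relation on the words $uzv$ with $z\in Z$. Modulo (a), the span of these words is free on the classes that contain no word $uz_-\rmk v$. Since successors are unique, two words are equivalent exactly when they have a common iterated successor. So a class contains at most one word without a successor. In particular, the words $uz_+v$ give distinct basis elements.

Call a word $u\sigma v$ \emph{blocked} if $v$ does not begin with $0$, $1$ or $\rmk$; here $v$ may be empty. For each word $u\sigma v$ that is not blocked, (b) gives exactly one relation. It expresses that word through words with a shorter part to the right of $\sigma$, or through a word with state $z_0$. So modulo (a) and (b) we have a free $A$-module, whose basis consists of the classes above and the blocked words.

It remains to impose the multiples of (c). Write such a multiple as $u\,\lmk\,\sigma\,b\,v$, where $b$ is the longest binary word following $\sigma$, and let $L$ be the length of $b$. By (b), this element equals
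\begin{equation}\label{eq:sweep}
\sum_{w\in\Delta^L}\omega(w)\;u\,\lmk\,(b,w)\,\sigma\,v.
\end{equation}
If $v$ does not begin with $\rmk$, then \eqref{eq:sweep} is a combination of distinct blocked words, and the coefficient for $w=0\cdots0$ is $1$. Each of these words determines $(u,b,v)$. Thus these relations involve pairwise disjoint sets of basis elements, and each merely removes one free summand. If $v=\rmk\,v'$, then by (a) and (b) the element \eqref{eq:sweep} equals
\[
\sum_{c\in\{0,1\}^L}P(\Phi_L)_{c,b}\;\,u\,\lmk\,c\,z_+\,\rmk\,v'.
\]
For fixed $(u,L,v')$ and varying $b$, these relations present $C_L$ on the basis elements $u\,\lmk\,c\,z_+\,\rmk\,v'$, all of which have the same degree. Different triples $(u,L,v')$ involve disjoint sets of basis elements.

Hence $\sE_d$ is the direct sum of a free module and copies of modules $C_L$, and $C_L$ occurs in $\sE_{L+2}$. The lemma follows from Step 1.
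\end{proof}

Next, we realize such a bimodule in cohomology.

\begin{setup}\label{setup}
Let $A$ be a ring, $B:=A[x_0,x_1]/(x_0,x_1)^2$, and
\[
R:=B\otimes_AB=\frac{A[x_0,x_1,y_0,y_1]}{(x_0,x_1)^2+(y_0,y_1)^2},\qquad I:=(x_0,x_1)(y_0,y_1).
\]
We regard $A$ as a module over $B$ and $R$ on which the variables act as zero. Contraction identifies $\Spec R$ with $\Spec A$, and it identifies $\Ass_RN$ with $\Ass_AN$ for every finitely generated $R$-module $N$.
\end{setup}

\begin{lemma}\label{lem:theta}
With {\rm Setup~\ref{setup}}, let $(E_j)$ be a computable sequence of $A$-modules. There are a resolution $F$ of $A$ by finitely generated free $R$-modules, with $F\otimes_RA$ having zero differential, and a chain map $\Theta\colon F^a\to F^b$ of degree $-\ell<0$, such that the following hold for both $N=A$ and $N=R$.
\begin{enumerate}[\rm (1)]
\item Each $\Ext_R^i(A,N)$ is a free $A$-module.
\item The cokernel of $\Theta^*\colon\Ext^i_R(A,N)^b\to\Ext_R^{i+\ell}(A,N)^a$ is a finite direct sum of copies of $A$ and of modules $E_j$. Each $E_j$ occurs for infinitely many $i$.
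\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_i$ be the free $B$-module on the binary words of length $i$, with differential $[\varepsilon_1\cdots\varepsilon_i]\mapsto x_{\varepsilon_1}[\varepsilon_2\cdots\varepsilon_i]$. Then $G$ resolves $A$ over $B$, and $F:=G\otimes_AG$ resolves $A$ over $R$.

Take $\Gamma$ and $\sE$ from Lemma~\ref{lem:machine}, and set $\Lambda:=A\langle\Gamma\rangle$. Choose distinct binary \emph{code words} $c(\gamma)$, for $\gamma\in\Gamma$, which all have the same even length $\ell$ and all begin with $0$. Define $\theta_\gamma\colon G\to G$ by sending $[w\,c(\gamma)]$ to $[w]$, and words that do not end in $c(\gamma)$ to zero. This is a chain map of degree $-\ell$. As $\ell$ is even, so are the maps $\theta_\gamma\otimes1$ and $1\otimes\theta_\gamma$ on $F$.

Let $H:=\Ext_B^*(A,A)$ if $N=A$, and $H:=\Ext^*_B(A,B)$ if $N=R$. The maps $\theta_\gamma^*$ make $H$ a right $\Lambda$-module. We claim that it is free on a homogeneous basis. In the first case, the binary words form an $A$-basis of $H$. In the second case, the differential of $\Hom_B(G,B)$ is, in the dual basis,
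\[
f\otimes w\longmapsto x_0f\otimes0w+x_1f\otimes1w\qquad(f\in B).
\]
So an $A$-basis of $H$ consists of all $x_0\otimes w$, together with those $x_1\otimes w$ for which $w$ does not begin with $1$. In both cases $\gamma$ acts by appending $c(\gamma)$ to $w$. The basis is closed under this operation, because $c(\gamma)$ begins with $0$. It is also closed under deleting a final segment of $w$. Therefore the basis elements for which $w$ does not end in a code word form a $\Lambda$-basis of $H$. This proves the claim.

As complexes of $A$-modules, $\Hom_B(G,A)$ and $\Hom_B(G,B)$ are direct sums of their cohomology and a contractible complex. Thus the K\"unneth map $H\otimes_AH\to\Ext^*_R(A,N)$ is an isomorphism, which gives (1).

Let $e_1,\dots,e_a$ be the generators of $\sE$, and write its relations as
\[
\sum_{\mu,\gamma}\big(p_{\nu\mu\gamma}\,\gamma e_\mu+q_{\nu\mu\gamma}\,e_\mu\gamma\big)=0\qquad(1\le\nu\le b),
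\]
with coefficients in $A$. Let $\Theta$ be the matrix of chain maps whose $(\nu,\mu)$ entry is $\sum_\gamma\big(p_{\nu\mu\gamma}(\theta_\gamma\otimes1)+q_{\nu\mu\gamma}(1\otimes\theta_\gamma)\big)$. Let $H^\circ$ be $H$, made into a left $\Lambda$-module by reversing words. Then $\Theta^*$ is obtained by applying $H\otimes_\Lambda-\otimes_\Lambda H^\circ$ to the presentation of $\sE$. Hence
\[
\coker\Theta^*\cong H\otimes_\Lambda\sE\otimes_\Lambda H^\circ.
\]
By the claim, this is a direct sum of copies of $\sE$, one for each pair $(h,h')$ of $\Lambda$-basis elements of $H$. In that copy, $\sE_d$ lies in cohomological degree $\deg h+\deg h'+\ell d$. Now (2) follows from Lemma~\ref{lem:machine}.
\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{th:main1}
With {\rm Setup~\ref{setup}}, the following hold.
\begin{enumerate}[\rm (1)]
\item For every computable sequence $(E_j)$ of $A$-modules, there are finitely generated $R$-modules $M$ and $M'$, with $\Ass_RM=\Ass_RM'=\Ass A$, such that
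\[
\EE_R(M)=\TT_R(M',I)=\Ass A\cup\bigcup_{j\ge0}\Ass_AE_j.
\]
\item If $A$ is finitely generated over $\bz$ or $\bq$, then the three conditions in {\rm Theorem~\ref{intro1}} are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $\Sigma$ for the set on the right, and take $\Theta$ from Lemma~\ref{lem:theta}. Let $i\ge1$. By Lemma~\ref{lem:cone}, the module $\Ext^i_R(M(\Theta),R)$ contains the cokernel described in Lemma~\ref{lem:theta}(2), and the quotient embeds in a free $A$-module. Therefore
\[
\Ass A\cup\bigcup_{i\ge1}\Ass\Ext^i_R(M(\Theta),R)=\Sigma.
\]
Both $M(\Theta)$ and $\Hom_R(M(\Theta),R)$ embed in free $R$-modules. So $M:=M(\Theta)\oplus R$ has the required properties.

For Tor, apply Lemma~\ref{lem:theta} with $N=A$ to the cokernels $E_j'$ of the transposed matrices $P_j(\xi_1,\dots,\xi_r)^{\rm t}$. Call the resulting chain map $\Psi$, and set $L:=M(\Psi)$. Since $F\otimes_RA$ has zero differential, the maps
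\[
\Psi_*\colon\Tor^R_{i+\ell}(A,A)^a\to\Tor^R_i(A,A)^b,\qquad
\Psi^*\colon\Ext_R^i(A,A)^b\to\Ext_R^{i+\ell}(A,A)^a
\]
are mutually transposed maps of finitely generated free $A$-modules. The Auslander transpose of a module is independent of the presentation, up to projective summands \cite{AB69}. So, up to projective summands, $\coker\Psi_*$ is obtained from $\coker\Psi^*$ by replacing each summand $E_j'$ by $E_j$. Lemma~\ref{lem:cone} now gives
\begin{equation}\label{eq:tor}
\Ass A\cup\bigcup_{i\ge i_0}\Ass\Tor_i^R(L,A)=\Sigma\quad\text{for every }i_0\ge1.
\end{equation}

Note that $I\cong A^4$ as an $R$-module, that $I^2=0$, and that $R/I$ is free over $A$. Let $L'$ be a second syzygy of $L$. For $i\ge1$, we have
\[
\Tor_i^R(L',R/I)\cong\Tor^R_{i+2}(L,R/I)\cong\Tor^R_{i+1}(L,A)^4.
\]
The module $L'/IL'$ contains $\Tor_2^R(L,R/I)\cong\Tor^R_1(L,A)^4$, and the quotient embeds in a free $R/I$-module. For $n\ge2$, the modules $\Tor_i^R(L',R/I^n)$ are $L'$ and zero, and $L'$ embeds in a free module. By \eqref{eq:tor}, we may take $M':=L'\oplus R$.

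(2) Suppose that $\Sigma$ is recursively enumerable and contains $\Ass A$. List it effectively as $\fp_0,\fp_1,\dots$, allowing repetitions. After clearing denominators, we see that the sequence $(A/\fp_j)$ is computable. So (1) provides the required modules.

Conversely, let $M$ be finitely generated. Gr\"obner bases over $\bz$ or $\bq$ allow one to compute presentations of $\Ext^i_R(M,R)$ and $\Tor_i^R(M,R/I^n)$, to compute the annihilator of any element of these modules, and to decide whether that ideal is prime; see \cite{AL94,GTZ88}. Running through all $i$, all $n$ and all elements enumerates $\EE_R(M)$ and $\TT_R(M,I)$. If $\Ass_RM=\Ass A$, then both sets contain $\Ass A$, because of the terms $\Hom_R(M,R)$ and $M\otimes_RR/I^2=M$.
\end{proof}

We turn to complete intersections, where the powers of the ideal play an essential role. The following proposition holds over any ring. It shows that, for Tor, the powers of an ideal can imitate an arbitrary graded module in two variables.

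\begin{proposition}\label{prop:realize}
Let $y,z$ be a regular sequence in a ring $R$, and let $\sM$ be a finitely generated graded module over the standard graded polynomial ring $R[U,V]$. There are an ideal $I\subseteq(y,z)$ and an integer $m\ge1$ such that
\[
\Tor_i^R(K,R/I^n)\cong\Tor_i^R(K,\sM_{mn})\oplus\Tor^R_{i+1}(K,\sM_{mn})^2\oplus\Tor^R_{i+2}(K,\sM_{mn})
\]
for all $i\ge4$, all $n\ge1$, and all $R$-modules $K$ annihilated by $(y,z)$.
\end{proposition}

\begin{proof}
We may replace $\sM$ by $\sM_{\ge1}$. Choose a graded third syzygy
\[
\sM'\subseteq\bigoplus_{j=1}^{e-1}R[U,V](-d_j)
\]
of $\sM$, with all $d_j\ge1$. Each $\sM_n'$ is a third syzygy of $\sM_n$ over $R$. Since $R_0:=R/(y,z)$ has projective dimension two, we have $\Tor^R_{>0}(\sM',R_0)=0$, and $\sN:=\sM'\otimes_RR_0$ embeds in $\bigoplus_jR_0[U,V](-d_j)$. Thus $\sN_n$ is quasi-isomorphic to the Koszul complex of $y,z$ on $\sM'_n$. The Koszul complex of $y,z$ on $K$ has zero differential. It follows that, for $i\ge4$,
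\begin{equation}\label{eq:koszul}
\Tor^R_{i-1}(K,\sN_n)\cong\bigoplus_{j=0}^2\Tor^R_{i-1-j}(K,\sM'_n)^{\binom2j}\cong\bigoplus_{j=0}^2\Tor^R_{i+2-j}(K,\sM_n)^{\binom2j}.
\end{equation}

Set $\fq:=(y^2,z)$ and $\bar R:=R/\fq$. The ideal $y\bar R$ is isomorphic to $R_0$ and has square zero. The associated graded ring of $\fq$ is a polynomial ring $G=\bar R[u,v]$, where $u$ and $v$ are the initial forms of $y^2$ and $z$. Let $S:=\bar R[U,V]$, and embed it in $G$ by $U\mapsto u^e$, $V\mapsto v^e$. Identify the $j$th summand $R_0[U,V](-d_j)$ with the $S$-submodule
\[
y\,u^jv^{e-j}U^{d_j-1}S\subseteq G\qquad(1\le j\le e-1).
\]
The sum of $S$ and these submodules is direct, as one sees from the exponent of $u$ modulo $e$. So we obtain a subring $S\oplus\sN$ of $G$ with $\sN^2=0$ and $S_n\oplus\sN_n\subseteq G_{en}$.

Choose $m\ge1$ such that $\sN$ is generated in degrees at most $m$. Let $I\subseteq\fq^{em}$ be the preimage of $S_m\oplus\sN_m\subseteq\fq^{em}/\fq^{em+1}$. The image of $I^n$ in $G_{emn}$ is
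\[
(S_m\oplus\sN_m)^n=S_{mn}\oplus\sN_{mn}.
\]
Moreover, $I$ contains $\fq^{em+1}$ and $(y^{2e},z^e)^m$. Since $(y^{2e},z^e)\fq^L=\fq^{L+e}$ for $L\ge e-1$, we get $\fq^{emn+1}\subseteq I^n$. Hence there is an exact sequence
\[
0\to S_{mn}\oplus\sN_{mn}\to R/\fq^{emn+1}\to R/I^n\to0.
\]
The $R$-modules $S_{mn}$ and $R/\fq^{emn+1}$ have projective dimension at most two. So $\Tor_i^R(K,R/I^n)\cong\Tor^R_{i-1}(K,\sN_{mn})$ for $i\ge4$, and \eqref{eq:koszul} completes the proof.
\end{proof}

The graded modules to which we apply Proposition~\ref{prop:realize} come from Tate's resolution.

\begin{lemma}\label{lem:tate}
Let $R$ be a local complete intersection, and let $\fp$ be a prime such that $R_\fp$ is not a hypersurface. There is $w\in R\setminus\fp$ such that the following hold, where
\[
K:=(R/\fp)_w,\qquad T_i:=\Tor_i^{R_w}(K,K),\qquad T_{i,n}:=T_i\otimes_KK[U,V]_n.
\]
\begin{enumerate}[\rm (1)]
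\item There are commuting $K$-linear operators $\alpha,\beta$ of bidegree $(-2,1)$ on $\bigoplus T_{i,n}$. They make it a direct sum of bigraded cyclic modules of the form
\[
K[\alpha,\beta]/(\alpha^{p+1},\beta^{q+1}),
\]
each generated in a bidegree $(i_0,0)$ with $i_0\ge2p+2q$. For all $p,q\ge0$, there is such a summand with $i_0=2p+2q$.
\item For every form $g\in K[\alpha,\beta]$ of degree $d\ge1$, there is a finitely generated graded $R[U,V]$-module $\sM$ with exact sequences, for all $i\ge1$ and $n\ge0$,
\[
T_{i+1+2d,\,n-d}\xrightarrow{g}T_{i+1,\,n}\to\Tor_i^R(R/\fp,\sM_n)_w\to T_{i+2d,\,n-d}\xrightarrow{g}T_{i,\,n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Localize a presentation of $R$ at $\fp$, and factor out a maximal set of equations that is part of a regular system of parameters. This writes $R_\fp$ as the quotient of a regular local ring by a regular sequence of length $c\ge2$ in the square of its maximal ideal. The presentation spreads out. Thus, for some $w\notin\fp$, we have $R_w=Q/(f_1,\dots,f_c)$ and $K=Q/(x_1,\dots,x_e)$. Here both sequences are regular in the ring $Q$, and $f_j=\sum_ka_{jk}x_k$ with $a_{jk}\in(x_1,\dots,x_e)$.

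By \cite[Thm.~4]{T57}, the module $K$ has the $R_w$-free resolution
\[
F=R_w\langle X_1,\dots,X_e;\,Y_1,\dots,Y_c\rangle,\qquad\partial X_k=x_k,\quad\partial Y_j=\textstyle\sum_ka_{jk}X_k,
\]
with exterior variables $X_k$ of degree one and divided power variables $Y_j$ of degree two. The differential of $F\otimes K$ is zero, so $T_i=F_i\otimes K$. Let $\chi_j$ replace $Y_j^{(p)}$ by $Y_j^{(p-1)}$ in each basis monomial, where $Y_j^{(-1)}=0$. The maps $\chi_j$ are commuting chain maps of degree $-2$. Put $\alpha:=\chi_1U$ and $\beta:=\chi_2V$.

(1) Let $\mu$ run through the basis monomials that involve neither $Y_1$ nor $Y_2$. As $\mu$, $p$ and $q$ vary, the elements
\[
\alpha^a\beta^b\big(\mu Y_1^{(p)}Y_2^{(q)}\big)=\mu Y_1^{(p-a)}Y_2^{(q-b)}U^aV^b\qquad(0\le a\le p,\ 0\le b\le q)
\]
run exactly once through a $K$-basis of $\bigoplus T_{i,n}$. This gives the decomposition.

(2) Lift the coefficients of $g$ to $R_w$, and set $S:=R_w[U,V]$. Then $g$ defines chain maps $\Theta_n\colon F\otimes S_{n-d}\to F\otimes S_n$ of degree $-2d$. The modules $M(\Theta_n)$ of Lemma~\ref{lem:cone} are the components of the finitely generated graded $S$-module
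\[
\ker\big((\Omega\otimes S(-d))\oplus S\longrightarrow K\otimes S\big).
\]
Let $\sM$ be the $R[U,V]$-submodule spanned by a finite set of homogeneous generators. Then $(\sM_n)_w=M(\Theta_n)$, and Lemma~\ref{lem:cone} gives the exact sequences.
\end{proof}

The determinant in the next proof is the one used by Katzman \cite{K96,K02}.

\begin{proposition}\label{prop:infinite}
Let $R$ be a local complete intersection, and let $\fp$ be a prime with $2\le\height\fp\le\dim R-2$ such that $R_\fp$ is not a hypersurface. Then $\TT_R(R/\fp,I)$ is infinite for some ideal $I\subseteq\fp$.
\end{proposition}

\begin{proof}
As $R$ is Cohen--Macaulay, $\fp$ contains a regular sequence $y,z$, and $\dim R/\fp\ge2$. Choose non-units $s,t\in R/\fp$ that generate an ideal of height two. Take $w$ and $\sM$ from Lemma~\ref{lem:tate} for the form
\[
g=(\alpha-\beta)(s\alpha-t\beta)=s\alpha^2-(s+t)\alpha\beta+t\beta^2,
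\]
and then take $I$ and $m$ from Proposition~\ref{prop:realize}.

Let $n\ge5$, and consider the summand $K[\alpha,\beta]/(\alpha^n,\beta^n)$ generated in bidegree $(4n-4,0)$. Its components of degrees $n-2$ and $n$ in $\alpha,\beta$ are both free of rank $n-1$, and the second lies in $T_{2n-4,\,n}$. In the monomial bases, multiplication by $g$ between them is tridiagonal, with $-(s+t)$ on the diagonal and with $s$ and $t$ on the two adjacent diagonals. Expansion along the first row shows, by induction, that its determinant is $\pm\tau_n$, where
\[
\tau_n:=s^{n-1}+s^{n-2}t+\cdots+t^{n-1}.
\]
The cokernel of this matrix has support $V(\tau_n)$ in $\Spec K$. By Lemma~\ref{lem:tate}(2), it embeds in $\Tor^R_{2n-5}(R/\fp,\sM_n)_w$. So, by Proposition~\ref{prop:realize}, if $m$ divides $n$, then every prime of $R/\fp$ that is minimal over $\tau_n$ and does not contain $w$ belongs to $\TT_R(R/\fp,I)$.

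For $n\ge2$, the element $\tau_n$ is not a unit. It is not zero either, since otherwise $t\in\sqrt{(s)}$. For each prime number $l\ge5$, choose a height one prime $\fq_l$ of $R/\fp$ containing $\tau_l$. As $\tau_l$ divides $\tau_{ml}$, the prime $\fq_l$ is minimal over $\tau_{ml}$. If $l\ne l'$, the Euclidean algorithm shows that $(X^l-1)/(X-1)$ and $(X^{l'}-1)/(X-1)$ generate the unit ideal of $\bz[X]$. So a prime containing $\tau_l$ and $\tau_{l'}$ contains $s$, and then also $t$. Hence the primes $\fq_l$ are pairwise distinct. Only finitely many of them contain $w$, and the others lie in $\TT_R(R/\fp,I)$.
\end{proof}

For the converse, we need to know that associated primes cannot accumulate along a prime of height at most one.

\begin{proposition}\label{prop:low}
Let $R$ be a local complete intersection, $I$ an ideal, and $M$, $N$ finitely generated $R$-modules. Let $\fq$ be a non-maximal prime of height $h\le1$. There is $w\notin\fq$ such that no prime $\fp\supsetneq\fq$ with $w\notin\fp$ is associated to any of the modules $\Tor_i^R(M,N/I^nN)$.
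\end{proposition}

\begin{proof}
The cohomology operators give a homomorphism of graded rings from a polynomial ring $S=R[\chi_1,\dots,\chi_c]$ to $\Ext_R^*(M,M)$. By Gulliksen's theorem \cite{G74} (see also \cite{AS98}), it makes $\Ext_R^*(M,X)$ a finitely generated $S$-module for each finitely generated module $X$. By induction on the number of non-zero cohomology modules, the same holds for complexes $X$ with bounded finitely generated cohomology. For a finitely generated $R$-module $L$, set
\[
E(L):=H^*\big(\RHom_R(M\otimes_R^{\bf L}L,R)\big)=\Ext_R^*\big(M,\RHom_R(L,R)\big).
\]
Since $R$ is Gorenstein, $E$ is a contravariant functor with values in finitely generated graded $S$-modules. It takes short exact sequences to long exact sequences. Biduality gives a convergent spectral sequence
\begin{equation}\label{eq:ss}
\Ext_R^a\big(E^b(L),R\big)\Longrightarrow\Tor^R_{b-a}(M,L).
\end{equation}

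To \emph{shrink} will mean to invert an element outside $\fq$; we do this finitely many times. We may assume that $I\subseteq\fq$. Shrink so that $\Ext_R^a(R/\fq,R)=0$ for $a\ne h$. Then $R/\fq$ is Cohen--Macaulay. Generic freeness, applied to the modules $\fq^jH/\fq^{j+1}H$, gives the following.
\begin{enumerate}
\item[$(*)$] Let $H$ be a finitely generated graded $S$-module such that $H_\fq$ is annihilated by a power of $\fq$. After shrinking, for every $b$ and every prime $\fp\supseteq\fq$, the module $H^b_\fp$ is zero or Cohen--Macaulay of dimension $\dim R_\fp-h$.
\end{enumerate}

Suppose that $h=0$. After shrinking, $\fq$ is nilpotent, so there are only finitely many modules $L=N/I^nN$. Apply $(*)$ to each $E(L)$. Then \eqref{eq:ss} gives $\Tor_i^R(M,L)_\fp\cong\Hom_R(E^i(L),R)_\fp$. No prime $\fp\supsetneq\fq$ is associated to this module.

Now suppose that $h=1$. Shrink so that $\fq=\sqrt{(x)}$ for some element $x$. Call a graded module $H$ \emph{good} if it has a graded $R$-submodule $H'$ with the following property: for all $b$ and all $\fp\supseteq\fq$, the module $(H')^b_\fp$ is zero or Cohen--Macaulay of dimension $\dim R_\fp-1$, and $(H/H')^b_\fp$ is zero or maximal Cohen--Macaulay. Any finitely generated graded $S$-module $H$ becomes good after shrinking. Indeed, let $H'$ be its $x$-power torsion, and apply $(*)$ to $H'$ and to $H/(H'+xH)$.

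Assume that $E(L)$ is good, and let $\fp\supsetneq\fq$. Then $\Ext^a_R(E^b(L),R)_\fp$ vanishes for $a\ge2$. For $a=1$, it is zero or Cohen--Macaulay of dimension $\dim R_\fp-1\ge1$. So \eqref{eq:ss} reduces to exact sequences
\[
0\to\Ext^1_R\big(E^{i+1}(L),R\big)_\fp\to\Tor_i^R(M,L)_\fp\to\Hom_R\big(E^i(L),R\big)_\fp\to0,
\]
and $\fp$ is associated to neither outer term. It therefore suffices to make all the modules $E(N/I^nN)$ good at once.

The local ring $R_\fq$ has dimension one and infinite residue field, so $I_\fq$ has a principal reduction. After shrinking, there are $u\in I$ and $n_0$ with $I^{n+1}=uI^n$ for $n\ge n_0$. Increasing $n_0$, we may assume that $u$ acts injectively on $N':=I^{n_0}N$. Let $\phi\colon E(N)\to E(N')$ be induced by the inclusion. The exact sequences
\[
0\to N'\xrightarrow{u^k}N\to N/I^{n_0+k}N\to0\qquad(k\ge0)
\]
give, up to a shift of grading in the first term, exact sequences
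\begin{equation}\label{eq:ext}
0\to\coker(u^k\phi)\to E(N/I^{n_0+k}N)\to\ker(u^k\phi)\to0.
\end{equation}
The submodules $\ker(u^k\phi)$ form an ascending chain, so there are finitely many of them. Shrink so that they, and the modules $E(N/I^nN)$ with $n<n_0$, are good.

The module $\coker(u^k\phi)$ has a finite filtration with factors $\coker\phi$ and $u^j\im\phi/u^{j+1}\im\phi$ for $j<k$. Multiplication by $u$ maps each of the latter modules onto the next one. Since $S$ is Noetherian, only finitely many factors occur up to isomorphism as $k$ varies. All of them are supported in $\Supp N'\cap V(u)$. This set contains no minimal prime of $R$, because $u$ acts injectively on $N'$. Hence $(*)$ applies to each factor. After one more shrinking, every component of every $\coker(u^k\phi)$ is, at each $\fp\supseteq\fq$, zero or Cohen--Macaulay of dimension $\dim R_\fp-1$. The middle term of \eqref{eq:ext} is then good: take the preimage of the submodule that makes the right-hand term good.
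\end{proof}

Combining these results gives the second main theorem.

\begin{theorem}\label{th:main2}
For a local complete intersection $R$, the following are equivalent.
\begin{enumerate}[\rm (1)]
\item The set $\bigcup_{i,n}\Ass_R\Tor_i^R(M,N/I^nN)$ is finite for all ideals $I$ and all finitely generated modules $M$ and $N$.
\item The set $\TT_R(M,I)$ is finite for all ideals $I$ and all finitely generated modules $M$.
\item The ring $R_\fp$ is a hypersurface for every prime $\fp$ with $2\le\height\fp\le\dim R-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:infinite}.

Assume (3), and suppose that the set $X$ in (1) is infinite. Choose an ideal $\fq$ maximal with the property that $X\cap V(\fq)$ is infinite. Then $\fq$ is prime, and for each $w\notin\fq$, infinitely many primes of $X$ contain $\fq$ but not $w$. Since $V(\fq)$ is infinite, $\dim R/\fq\ge2$. Proposition~\ref{prop:low} shows that $\height\fq\ge2$. By (3), the ring $R_\fq$ is a hypersurface.

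The minimal free resolution of $M_\fq$ is therefore eventually periodic of period two \cite[Thm.~6.1]{E80}. So, for some $j$, the $j$th and $(j+2)$nd syzygies of $M$ become isomorphic over $R_\fq$ after adding free summands. The isomorphism is defined over $R_w$ for some $w\notin\fq$. Hence $\Tor_i^R(M,-)_w\cong\Tor_{i+2}^R(M,-)_w$ for all $i>j$. Thus every prime of $X$ that avoids $w$ is associated to some $\Tor_i^R(M,N/I^nN)$ with $i\le j+2$. By \cite[Cor.~3.5]{KW04}, or \cite[Thm.~2.12]{DGPPS}, these sets stabilize in $n$ for each fixed $i$. So only finitely many primes of $X$ avoid $w$, a contradiction.
\end{proof}

\begin{example}
For $d\ge4$, consider the $d$-dimensional complete intersection
\[
R=\mathbb{C}[[x_1,\dots,x_d,s,t]]\Big/\Big(\sum_{j=1}^dx_j^2,\ \sum_{j=1}^djx_j^2\Big).
\]
Its singular locus is defined by the prime $\fp=(x_1,\dots,x_d)$ of height $d-2$. So $R$ is a normal domain. The ring $R_\fp$ is not a hypersurface, and hence $\TT_R(R/\fp,I)$ is infinite for some ideal $I$. In contrast, $\bigcup_{i,n}\Ass_R\Ext^i_R(R/\fp,R/I^n)$ is finite by \cite{GP16}.
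\end{example}

\section{Applications}\label{sec3}

We first deduce local counterexamples from Theorem~\ref{th:main1}.

\begin{theorem}\label{th:local}
Let $k$ be any field, and let $R$ and $I$ be as in {\rm Setup~\ref{setup}} with $A=k[[s,t]]$.
\begin{enumerate}[\rm (1)]
\item The ring $R$ is a complete Cohen--Macaulay local ring of dimension two, and $\EE_R(M)$ and $\TT_R(M',I)$ are infinite for some finitely generated modules $M$ and $M'$.
\item Over the normal Cohen--Macaulay domain
\[
S=k[[s,\,t,\,a^3,\,a^2b,\,ab^2,\,b^3,\,c^3,\,c^2d,\,cd^2,\,d^3]],
\]
the set $\EE_S(M)$ is infinite for some finitely generated module $M$.
\item There are a Gorenstein local ring $G$ of dimension two and finitely generated $G$-modules $M$ and $N$ such that $\bigcup_i\Ass_G\Ext_G^i(M,N)$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The ring $R$ is local, and it is free of finite rank over $A$. Apply Theorem~\ref{th:main1}(1) to $E_j=A/(t-s^{j+1})$. We use the resulting module $M$ in the other two parts.

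(2) The ring $S$ is the completion of a normal affine semigroup ring, so it is a normal Cohen--Macaulay domain. The sequence $a^3,b^3,c^3,d^3$ is regular, and the quotient by it is $R$. Hence $\Ext_S^{i+4}(M,S)\cong\Ext_R^i(M,R)$ for all $i\ge0$, by \cite[Lem.~3.1.16]{BH98}.

(3) The trivial extension $G$ of $R$ by its canonical module is Gorenstein; see the proof of \cite[Thm.~3.3.6]{BH98}. The composite $R\to G\to R$ is the identity. So $\Ext_R^i(M,R)$ is a direct summand of $\Ext^i_G(M,R)$ as an $R$-module, and we may take $N=R$.
\end{proof}

\begin{theorem}\label{th:undec}
Let $R$ be as in {\rm Setup~\ref{setup}} with $A=\bz$.
\begin{enumerate}[\rm (1)]
\item There is a finitely generated $R$-module $M$ for which no algorithm decides whether a given prime belongs to $\EE_R(M)$.
\item No algorithm decides, from a presentation of $M$, whether $\EE_R(M)$ is finite.
\end{enumerate}
The same statements hold for $\TT_R(M,I)$.
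\end{theorem}

\begin{proof}
For (1), apply Theorem~\ref{th:main1}(2) to the zero ideal together with a set of prime numbers that is recursively enumerable but not recursive. For (2), given a Turing machine, set $E_j:=\bz/(j!)$ if it halts within $j$ steps, and $E_j:=0$ otherwise. The set in Theorem~\ref{th:main1}(1) is infinite if and only if the machine halts. Every step in the construction of $M$ and $M'$ is effective, so a decision procedure would solve the halting problem.
\end{proof}

Finally, we determine when the polynomial behaviour of Betti numbers in \cite[Cor.~7]{Ko93} is uniform in the homological degree over a complete intersection. In particular, the threshold in \cite[Thm.~3.1(1)]{DGPPS} must in general depend on $i$.

\begin{theorem}\label{th:betti}
For a local complete intersection $(R,\fm,k)$, the following are equivalent.
\begin{enumerate}[\rm (1)]
\item For every proper ideal $I$, there is $n_0$ such that, for every $i\ge0$, the function $\beta_i^R(R/I^n)$ agrees with a polynomial in $n$ for all $n\ge n_0$.
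\item Either $R$ is a hypersurface or $\dim R\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $R$ is a hypersurface, then the functors $\Tor_i^R(k,-)$ are eventually periodic in $i$. So (1) follows from Kodiyalam's theorem for finitely many $i$. If $\dim R\le1$, we may extend the residue field and assume that $I$ has a principal reduction. As in the proof of Proposition~\ref{prop:low}, we get $I^{n+1}\cong I^n$ for $n\gg0$, which gives (1).

Suppose that (2) fails. Apply Lemma~\ref{lem:tate} with $\fp=\fm$ and $g=\alpha-\beta$. Then apply Proposition~\ref{prop:realize} to the resulting module $\sM$ and any regular sequence of length two, obtaining $I$ and $m$. Let $c_i(n)$ be the dimension of the cokernel of $g\colon T_{i+2,\,n-1}\to T_{i,n}$. A summand $k[\alpha,\beta]/(\alpha^{p+1},\beta^{q+1})$ generated in bidegree $(i_0,0)$ contributes to these cokernels exactly in the bidegrees $(i_0-2n,n)$ with $0\le n\le\min\{p,q\}$. Hence $c_i(n)=0$ for $2n>i$, while $c_{2n}(n)>0$. By Lemma~\ref{lem:tate}(2), for $i,n\ge1$,
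\[
\beta_i^R(\sM_n)=n\dim_kT_{i+2}-(n+1)\dim_kT_i+c_i(n)+c_{i+1}(n).
\]
So, by Proposition~\ref{prop:realize}, for each $i\ge4$ there is a polynomial $P_i$ such that the difference $\beta_i^R(R/I^n)-P_i(n)$ vanishes for $n\gg0$ and is at least $c_i(mn)$ for all $n\ge1$. For every $n\ge2$, this difference is positive when $i=2mn$. Thus no $n_0$ works for all $i$.
\end{proof}

\end{document}
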